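\documentclass[10pt]{amsart}

\title[Hodge integrals and cusp forms]{Hodge integrals and cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\Tor}{\mathrm{Tor}}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
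\newtheorem{exa}[thm]{Example}

\begin{document}

\begin{abstract}
We determine the genera $g\geq 2$ in which the top Chern class $\lambda_g$ of the Hodge bundle is a sum of boundary terms, each divisible by the top Hodge class of a component of smaller positive genus.
This happens exactly when there is no cusp form of weight $2g$ for $\mathrm{SL}_2(\ZZ)$, that is, for $g=2,3,4,5,7$.
As a consequence, the first non-zero Hodge class of positive genus in a cohomological field theory, semi-simple or not, can only occur in genus $1$, in genus $6$, or in genus at least $8$.
All these genera occur if nilpotent coefficients are allowed.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
In 1983, Mumford \cite{Mum} began the study of the Chern classes $\lambda_i$ of the Hodge bundle on the moduli space $\Mb_{g,n}$ of stable curves.
The top class $\lambda_g$ has since taken a special place.
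It appears in the virtual class of constant maps \cite{FP}, and the dispersive terms of Buryak's double ramification hierarchy \cite{Bur} are integrals of the products
\begin{equation*}
\lambda_g\cdot\Omega_{g,n},
\end{equation*}
where $\Omega$ is a cohomological field theory (CohFT).
We call these products the Hodge classes of $\Omega$.

When $\Omega$ is semi-simple, they are computed by Teleman's classification \cite{Tel}.
Much less is known otherwise.
Gu\'er\'e \cite{Gue} found a formula for them in the Fan--Jarvis--Ruan--Witten theory \cite{FJR} of a chain polynomial with any admissible group, at states invariant under the maximal group.
His argument relies on the shape of the polynomial.
It leaves open which properties of Hodge classes hold for every theory and every state.

Such properties have to come from the class $\lambda_g$ itself.
This class is supported on the boundary, and Pixton's formula \cite{JPPZ} writes it as a sum over stable graphs, see also \cite{MPS}.
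Thus a Hodge class of genus $g$ is a sum of products of classes $\Omega_{h,m}$ with $h<g$.
However, none of the factors in these products need be a Hodge class of positive genus, so the formula does not relate the successive orders of a hierarchy to each other.

In genus two, Mumford's expression for $\lambda_2$ does more: each of its terms contains the class $\lambda_1$ of a component of genus one.
A theorem of Ekedahl and van der Geer \cite{EvdG} gives the same conclusion in every genus, on the open set of curves whose dual graph has at most one cycle.
One may then expect it to hold on the whole moduli space.
We show that the answer depends on the genus, and that the obstruction is the existence of cusp forms.

For a stable graph $\Gamma$, we write $\xi_\Gamma\colon\Mb_\Gamma\to\Mb_{g,n}$ for the gluing map.
We also fix a smooth elliptic curve $E$.

\begin{thm}\label{main}
For $g\geq 2$, the following statements are equivalent.
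\begin{enumerate}
\item[(a)] There is no non-zero cusp form of weight $2g$ for $\mathrm{SL}_2(\ZZ)$, i.e.\ $g\in\{2,3,4,5,7\}$.
\item[(b)] The class $\lambda_g\in H^{2g}(\Mb_g,\QQ)$ vanishes on the open set of curves with no irreducible component birational to $E$.
\item[(c)] The class $\lambda_g$ is a sum of classes $\xi_{\Gamma*}(\lambda_{g(v)}\cdot\alpha)$, where $v$ is a vertex of $\Gamma$ with $0<g(v)<g$, the class $\lambda_{g(v)}$ is its top Hodge class, and $\alpha\in H^*(\Mb_\Gamma,\QQ)$ is arbitrary.
\item[(d)] Every CohFT, with coefficients in any supercommutative $\QQ$-algebra, whose Hodge classes vanish in genus $1,\dotsc,g-1$ has vanishing Hodge classes in genus $g$.
\end{enumerate}
\end{thm}

The proof gives more precise information:
\begin{itemize}
\item a formula for $\lambda_g$ in genus $2,3,4,5,7$ in terms of maps of degree one to $E$, see Theorem \ref{modular},
\item a formula in every genus, using one more degree for each dimension of the space of cusp forms,
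\item an explicit algebraic cycle which contradicts (c) in every other genus, see Theorem \ref{obstruction}.
\end{itemize}

The Hodge classes of genus one are controlled by the supertrace of the quantum product.
We therefore obtain the following statement, which applies in particular to any Landau--Ginzburg orbifold and to any smooth projective target.

\begin{cor}\label{hierarchy}
Let $\Omega$ be a CohFT in which the operators of big quantum multiplication have supertrace zero.
Then its Hodge classes vanish in genus $1,2,3,4,5,7$.
In particular, its double ramification hierarchy is dispersionless modulo $\epsilon^{12}$ and has no term of order $\epsilon^{14}$.
\end{cor}

The implication from (a) to (b) is a short consequence of the holomorphic anomaly equation of Oberdieck and Pixton \cite{OP}.
Recovering a constant term from the next Fourier coefficients is Siegel's method \cite{Sie}, and the Gromov--Witten classes of $E$ have already been used to study $\lambda_g\lambda_{g-1}$, see \cite{BSS}.
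The main work is the converse.
It starts from the locus $\cA_1\times\cA_{g-1}$ of products in the moduli space of abelian varieties.
Canning, Oprea, and Pandharipande \cite{COP} studied this locus and found that genus six is exceptional for it.
Its relation with modular forms of weight $2g$ is due to Greer and Lian and to Iribar L\'opez, see \cite{IL,GGI} and the references there.
We correct the class of this locus along the boundary, and then show that a combination with Hodge classes is orthogonal to all the classes in (c).

\begin{rem}
These results fall short of a computation of non-semi-simple theories.
We do not remove the factor $\lambda_g$ from Gu\'er\'e's formula, and we do not prove that Hodge classes are always tautological.
Our formula for a Hodge class of genus $g$ still involves the full classes of lower genus at the other vertices.
Moreover, the theories we construct against (d) have nilpotent coefficients; we do not know an example over a field.
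\end{rem}

\noindent
\textbf{Structure of the paper.}
The first part collects what we need about CohFTs, maps to an elliptic curve, and degenerations of abelian varieties.
The second part contains the precise statements and their proofs.

\section{Hodge classes and elliptic curves}

\subsection{Conventions and notations}
We work over $\CC$.
Cohomology and Chow groups have rational coefficients, and push-forwards are taken in the sense of stacks.
The Hodge bundle is $\EE$ and $\lambda_i:=c_i(\EE)$.
The Bernoulli numbers are
\begin{equation*}
B_2=\tfrac16,\ B_4=-\tfrac1{30},\ B_6=\tfrac1{42},\ B_8=-\tfrac1{30},\ B_{10}=\tfrac5{66},\ B_{12}=-\tfrac{691}{2730},\ B_{14}=\tfrac76,\ \dotsc
\end{equation*}

The torus rank of a stable curve is the first Betti number of its dual graph.
On $\Mb_\Gamma=\prod_v\Mb_{g(v),n(v)}$, the bundle $\xi_\Gamma^*\EE$ is an extension of a trivial bundle of rank $h^1(\Gamma)$ by the sum $\bigoplus_v\EE_v$ of the Hodge bundles of the vertices.

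Hodge bundles and their direct sums satisfy Mumford's relation $c(F)c(F^\vee)=1$ in the Chow ring \cite{Mum}.
For a bundle $F$ of rank $r$, this relation implies
\begin{equation}\label{mumford}
c_r(F)^2=0\quad\text{if }r\geq1,\qquad c_r(F)\,c_{r-1}(F)^2=0\quad\text{if }r\geq2.
\end{equation}
We write $\iota\colon\Mb_{g-1,n+2}\to\Mb_{g,n}$ for the map gluing the last two markings.
In genus one, we have $24\lambda_1=\iota_*1$.

\subsection{Cohomological field theories}
Let $R$ be a supercommutative $\QQ$-algebra.
Let $V$ be a free $R$-supermodule of finite rank, with an even supersymmetric perfect pairing $\eta$ and an even vector $\one$.
A CohFT is a family of even $S_n$-equivariant linear maps
\begin{equation*}
\Omega_{g,n}\colon V^{\otimes n}\longrightarrow H^*(\Mb_{g,n})\otimes R,\qquad 2g-2+n>0,
\end{equation*}
subject to two axioms.
The gluing axiom says that $\xi_\Gamma^*\Omega_{g,n}$ is the contraction of $\bigotimes_v\Omega_{g(v),n(v)}$ with $\eta^{-1}$ along the edges of $\Gamma$; it is enough to require it for graphs with one edge.
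The unit axiom says that inserting $\one$ is the pull-back by the forgetful map, and that $\Omega_{0,3}(\one,a,b)=\eta(a,b)$.

\begin{dfn}
For $h\geq1$, we denote by $\fJ^h_{g,n}\subset H^*(\Mb_{g,n})$ the span of the classes
\begin{equation*}
\xi_{\Gamma*}\bigl(c_{g(v)}(\EE_v)\cdot\alpha\bigr),\qquad 1\leq g(v)\leq h,\quad\alpha\in H^*(\Mb_\Gamma).
\end{equation*}
\end{dfn}

Statement (c) of Theorem \ref{main} reads $\lambda_g\in\fJ^{g-1}_{g,0}$.
The subspaces $\fJ^h_{g,n}$ are ideals, and they are preserved by gluing push-forwards.
They are also preserved by forgetful pull-backs and push-forwards, because stabilization does not contract a vertex of positive genus and does not change its Hodge bundle.
For $g\geq2$, the class $\psi_1\lambda_g$ on $\Mb_{g,1}$ pushes forward to $(2g-2)\lambda_g$.
Hence, if $\lambda_g$ lies in $\fJ^h_{g,1}$ or in $\fJ^h_{g,0}$, then it lies in $\fJ^h_{g,n}$ for all $n$.

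\begin{lem}\label{annihilate}
If the Hodge classes of $\Omega$ vanish in genus $1,\dotsc,h$, then $\fJ^h_{g,n}\cdot\Omega_{g,n}=0$ for all $g$ and $n$.
\end{lem}

\begin{proof}
By the projection formula and the gluing axiom, the product of a generator with $\Omega_{g,n}$ is the push-forward of a sum of products, each of which has a factor $\lambda_{g(v)}\Omega_{g(v),n(v)}$.
\end{proof}

\begin{lem}\label{support}
Let $\mathcal{Z}_E\subset\Mb_{g,n}$ be the locus of curves having an irreducible component birational to $E$.
It is closed, and $\fJ^1_{g,n}$ is the kernel of the restriction to its complement.
\end{lem}

\begin{proof}
Let $i\colon F_k\to\Mb_{1,k}$ be the fiber of $\Mb_{1,k}\to\Mb_{1,1}$ over $E$.
It is an iterated blow-up of $E^{k-1}$ along diagonals, and these fibers form a smooth projective family over $\cM_{1,1}$.
By the theorem of the fixed part and the semi-simplicity of monodromy \cite[4.1.1 and 4.2.6]{Del2}, the space $H^*(F_k)$ is the direct sum of the image of $i^*$ and of its orthogonal complement.
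The latter is the kernel of $i_*$.
Since $i_*1=24\lambda_1$, we get
\begin{equation}\label{fiber}
i_*H^*(F_k)=\lambda_1\cdot H^*(\Mb_{1,k}).
\end{equation}
The locus $\mathcal{Z}_E$ is the union of the images of the smooth proper stacks
\begin{equation*}
F_{n(v)}\times\prod_{w\neq v}\Mb_{g(w),n(w)},
\end{equation*}
where $v$ is a vertex of genus one in a stable graph.
By \cite[8.2.8]{Del3}, the kernel of the restriction to the complement is the sum of the images of their Gysin maps.
We conclude with \eqref{fiber} and the K\"unneth formula.
\end{proof}

The Taylor coefficients of the supertraces of big quantum multiplication are the correlators
\begin{equation}\label{trace}
\int_{\Mb_{0,n+2}}\Omega_{0,n+2}(v_1\otimes\dotsm\otimes v_n\otimes\eta^{-1})=24\int_{\Mb_{1,n}}\lambda_1\,\Omega_{1,n}(v_1,\dotsc,v_n),\qquad n\geq1.
\end{equation}

\begin{lem}\label{genusone}
If all the correlators \eqref{trace} vanish, then $\lambda_1\Omega_{1,n}=0$ for all $n$.
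\end{lem}

\begin{proof}
We pair $\lambda_1\Omega_{1,n}$ with a class $\beta\in H^*(\Mb_{1,n})$.
The automorphism $-1$ of $E$ fixes $i^*\beta$ and acts by $-1$ on the odd cohomology of $F_n$.
So $24\lambda_1\beta=i_*i^*\beta$ vanishes when $\beta$ is odd.
The even cohomology of $\Mb_{1,n}$ is spanned by the classes $\xi_{\Gamma*}1$, by \cite{Pet}.
If $\Gamma$ has a cycle, then $\xi_\Gamma^*\lambda_1=0$.
Otherwise, the gluing axiom writes the pairing as a sum of products, each containing a correlator \eqref{trace}.
\end{proof}

\subsection{Gromov--Witten classes of an elliptic curve}
For $\gamma_1,\dotsc,\gamma_n\in H^*(E)$, we set
\begin{equation*}
\cC_g(\gamma_1,\dotsc,\gamma_n):=\sum_{d\geq0}q^d\,\pi_*\Bigl([\Mb_{g,n}(E,d)]^{\mathrm{vir}}\cap\prod_{i=1}^n\mathrm{ev}_i^*\gamma_i\Bigr)\in H^*(\Mb_{g,n})[\![q]\!],
\end{equation*}
where $\pi$ forgets the map.
Let $\pt\in H^2(E)$ be the class of a point.

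The ring of quasimodular forms is $\QQ[C_2,C_4,C_6]$, where $C_k$ is an Eisenstein series of weight $k$ and $C_2=-\frac1{24}+\sum_{d\geq1}\sigma_1(d)q^d$.
It has two derivations
\begin{equation*}
D:=q\frac{d}{dq}\qquad\text{and}\qquad\partial:=\frac{\partial}{\partial C_2},
\end{equation*}
of weights $2$ and $-2$.
The modular forms are the kernel of $\partial$, and $[\partial,D]f=-2kf$ if $f$ has weight $k$.

\begin{thm}[{Oberdieck--Pixton \cite[Theorems 2 and 3, Corollary 1]{OP}}]\label{OPthm}
For homogeneous $\gamma_i$, the series $\cC_g(\gamma_1,\dotsc,\gamma_n)$ is quasimodular of weight $2g-2+\sum_i\deg\gamma_i$, and
\begin{align*}
\partial\,\cC_g(\gamma_1,\dotsc,\gamma_n)={}&\iota_*\cC_{g-1}(\gamma_1,\dotsc,\gamma_n,1,1)+\sum\xi_*\bigl(\cC_{g_1}(\gamma_{S_1},1)\boxtimes\cC_{g_2}(\gamma_{S_2},1)\bigr)\\
&-2\sum_{i=1}^n\Bigl(\int_E\gamma_i\Bigr)\psi_i\,\cC_g(\gamma_1,\dotsc,\gamma_{i-1},1,\gamma_{i+1},\dotsc,\gamma_n),
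\end{align*}
where the first sum runs over the stable splittings $g=g_1+g_2$, $\{1,\dotsc,n\}=S_1\sqcup S_2$, and $\xi$ is the corresponding gluing map.
\end{thm}

The series $\cC_g(1,\dotsc,1)$ is zero.
Indeed, $E$ acts on the space of maps by translation, the virtual class is pulled back from the quotient, and $\pi$ factors through this quotient.
Therefore only the first term survives for the insertions $(\pt,1,\dotsc,1)$, and by induction
\begin{equation}\label{anomaly}
\partial^j\cC_g(\pt)=\iota^j_*\,\cC_{g-j}(\pt,1,\dotsc,1),\qquad0\leq j\leq g,
\end{equation}
where $\iota^j\colon\Mb_{g-j,1+2j}\to\Mb_{g,1}$ glues the last $2j$ markings in pairs.

\subsection{Rank one degenerations of abelian varieties}\label{abelian}
Let $\cA_g$ be the stack of principally polarized abelian varieties of dimension $g$, and let $\cX_g$ be its universal family.
Let $\theta\in A^1(\cX_g)$ be the symmetric theta class, trivialized along the zero section.
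We have
\begin{equation}\label{zero}
\frac{\theta^g}{g!}=[0]\qquad\text{and}\qquad\theta^{g+1}=0,
\end{equation}
where $[0]$ is the class of the zero section, see \cite{DM,GZ}.

Let $\cA'_g\supset\cA_g$ be the partial compactification by degenerations of torus rank at most one \cite{Mum2,FC}.
It is a smooth Deligne--Mumford stack with a smooth boundary divisor.
It carries a semi-abelian scheme, whose Hodge bundle we denote by $\EE_g$, and its logarithmic cotangent bundle is $\mathrm{Sym}^2\EE_g$.
Local coordinates at the boundary are the entries $\tau_{ab}$ of the period matrix, with $\tau_{gg}$ replaced by $\exp(2\pi\sqrt{-1}\,\tau_{gg})$.

A point $(B,z)$ of $\cX_{g-1}$ defines an extension of $B$ by $\Gm$.
This gives a morphism
\begin{equation*}
\jmath\colon\cX_{g-1}\longrightarrow\cA'_g,
\end{equation*}
which is an \'etale double cover of the boundary divisor, with involution $z\mapsto-z$.
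Its normal bundle has first Chern class $-2\theta$ \cite{Mum2}, so that
\begin{equation}\label{self}
\jmath^*\jmath_*(\theta^k)=-4\,\theta^{k+1}.
\end{equation}
Products define finite unramified morphisms
\begin{equation*}
p_{h,r}\colon(\cA'_h\times\cA'_r)^\circ\longrightarrow\cA'_{h+r},
\end{equation*}
where the circle denotes the open set on which the total torus rank is at most one.
They are transverse to the boundary, with normal bundle $\EE_h^\vee\otimes\EE_r^\vee$.
The Torelli map extends to a morphism $\Tor\colon\cM'_g\to\cA'_g$, where $\cM'_g\subset\Mb_g$ is the open set of curves of torus rank at most one \cite{Nam,FC}.

We use two further results.
In the first one, the class $\jmath_*[0]$ is twice the class of the substack of trivial extensions.

\begin{thm}[Ekedahl--van der Geer \cite{EvdG}]\label{EGthm}
In $A^g(\cA'_g)$, we have
\begin{equation*}
(-1)^g\lambda_g=-\frac{B_{2g}}{4g}\,\jmath_*[0].
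\end{equation*}
\end{thm}

\begin{thm}[Canning--Oprea--Pandharipande \cite{COP}]\label{COPthm}
On the moduli space of curves of compact type, the class
\begin{equation*}
\Tor^*\Bigl((p_{1,g-1})_*1-\frac{g}{6|B_{2g}|}\lambda_{g-1}\Bigr)
\end{equation*}
pairs to zero with every tautological class of degree $g-2$, for the pairing $(a,b)\mapsto\int_{\Mb_g}\lambda_g\,\overline{a}\,\overline{b}$.
Here the bars denote arbitrary extensions to $\Mb_g$.
\end{thm}

\section{The top Hodge class in higher genus}

\subsection{Statement}
For $d\geq1$ and $0\leq j\leq g-1$, let $Z^{\,j}_{g,d}\in H^{2g}(\Mb_{g,1})$ be the coefficient of $q^d$ in $\iota^j_*\,\cC_{g-j}(\pt,1,\dotsc,1)$.
It is the virtual class of curves obtained from a cover of $E$ of degree $d$ and genus $g-j$ by gluing $j$ pairs of points.
For $g\geq2$, we put
\begin{equation*}
P_{g,d}:=\sum_{j=0}^{g-1}\frac{(2g-2-j)!}{2^j\,j!\,(2g-2)!}\;d^{\,j}\,Z^{\,j}_{g,d}.
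\end{equation*}

\begin{thm}\label{modular}
For $g\geq2$, the series
\begin{equation*}
(-1)^g\lambda_g+\sum_{d\geq1}P_{g,d}\,q^d
\end{equation*}
is a modular form of weight $2g$ with values in $H^{2g}(\Mb_{g,1})$, and $P_{g,1}$ lies in $\fJ^1_{g,1}$.
If the space of cusp forms of weight $2g$ has dimension $s$, then $\lambda_g$ is a linear combination of $P_{g,1},\dotsc,P_{g,s+1}$.
For $s=0$, we have
\begin{equation}\label{formula}
\lambda_g=\frac{|B_{2g}|}{4g}\,P_{g,1}.
\end{equation}
\end{thm}

For the converse, let $g\geq3$ and define
\begin{equation*}
T_g:=(p_{1,g-1})_*1+\frac{\jmath_*(\theta^{g-2})}{4\,(g-1)!}\in A^{g-1}(\cA'_g),\qquad t_g:=(-1)^{g-1}\Bigl(1+\frac{g-7}{6B_{2g-2}}\Bigr).
\end{equation*}
We choose any class $\overline{T}_g\in A^{g-1}(\Mb_g)$ whose restriction to $\cM'_g$ is $\Tor^*T_g$, and we set
\begin{equation*}
N_g:=\lambda_{g-2}\cdot\bigl(\overline{T}_g-t_g\,\lambda_{g-1}\bigr)\in A^{2g-3}(\Mb_g).
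\end{equation*}

\begin{thm}\label{obstruction}
For $g\geq3$, we have $N_g\cdot\fJ^{g-1}_{g,0}=0$ and
\begin{equation}\label{number}
\int_{\Mb_g}\lambda_g\,N_g=\frac{(-1)^{g-1}}{6}\Bigl(\frac{g}{B_{2g}}-\frac{g-7}{B_{2g-2}}-6\Bigr)\int_{\Mb_g}\lambda_g\lambda_{g-1}\lambda_{g-2}.
\end{equation}
This number is non-zero for $g=6$ and for every $g\geq8$.
\end{thm}

\subsection{The modular part of the elliptic classes}
We prove Theorem \ref{modular}.
The series $f:=\cC_g(\pt)$ is quasimodular of weight $2g$, and its constant term is $(-1)^g\lambda_g$.
For $\varphi$ of weight $w$, the commutation rule gives
\begin{equation*}
\partial D^j\varphi=D^j\partial\varphi-2j(w+j-1)D^{j-1}\varphi.
\end{equation*}
The numbers $a_j:=\frac{(2g-2-j)!}{2^jj!(2g-2)!}$ are defined for $0\leq j\leq g$, since $g\geq2$, and they satisfy $2j(2g-j-1)\,a_j=a_{j-1}$.
We apply the rule to $\varphi=\partial^jf$, which has weight $2g-2j$.
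As $\partial^{g+1}f=0$, the terms cancel in pairs and
\begin{equation*}
F:=\sum_{j=0}^ga_j\,D^j\partial^jf
\end{equation*}
satisfies $\partial F=0$.
So $F$ is a modular form of weight $2g$, with the same constant term as $f$.
By \eqref{anomaly}, its coefficient of $q^d$ for $d\geq1$ is $P_{g,d}$; the term $j=g$ does not contribute, because a map from a curve of genus zero to $E$ is constant.

The source of a stable map of degree one has a component birational to $E$, and this component survives stabilization.
Thus every class $Z^{\,j}_{g,1}$ is supported on $\mathcal{Z}_E$, and $P_{g,1}\in\fJ^1_{g,1}$ by Lemma \ref{support}.

The space of modular forms of weight $2g$ has dimension $s+1$.
By Siegel's theorem \cite{Sie}, the constant term of such a form is a fixed rational linear combination of its next $s+1$ coefficients.
When $s=0$, the space is spanned by $-\frac{B_{2g}}{4g}+q+\dotsb$, and $B_{2g}$ has sign $(-1)^{g-1}$.
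This gives \eqref{formula}.
\qed

\begin{exa}
The first cases of \eqref{formula} are
\begin{equation*}
\lambda_2=\tfrac1{240}\bigl(Z^0_{2,1}+\tfrac14Z^1_{2,1}\bigr),\qquad\lambda_3=\tfrac1{504}\bigl(Z^0_{3,1}+\tfrac18Z^1_{3,1}+\tfrac1{96}Z^2_{3,1}\bigr).
\end{equation*}
In weight twelve, Siegel's relation gives
\begin{equation*}
196560\,\lambda_6=24\,P_{6,1}+P_{6,2}.
\end{equation*}
By Theorem \ref{obstruction}, the contribution $P_{6,2}$ of double covers does not lie in $\fJ^5_{6,1}$.
\end{exa}

\subsection{The corrected locus of products}
We compute the pull-backs of $T_g$ which are needed for Theorem \ref{obstruction}.
When a semi-abelian variety is given with a one-dimensional factor, we write $L$ for the Hodge line bundle of that factor.

\begin{lem}\label{pullback}
Let $g\geq3$.
\begin{enumerate}
\item[(i)] Let $h\geq2$ and $r\geq1$ with $h+r=g$.
The pull-back of $T_g$ to $\cA_h\times\cA'_r$ is
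\begin{equation}\label{excess}
u_*\,c_r(L^\vee\otimes\EE_r^\vee)+u'_*\,c_h(L^\vee\otimes\EE_h^\vee).
\end{equation}
Here $u$ and $u'$ are finite morphisms from smooth stacks, which parametrize a one-dimensional principally polarized factor of the first and of the second variety respectively.
\item[(ii)] Let $h\geq1$ and $r\geq0$ with $h+r=g-1$.
The pull-back of $T_g$ along $\cX_h\times\cX_r\to\cX_{g-1}\to\cA'_g$ is also of the form \eqref{excess}.
The sources of $u$ and $u'$ now parametrize an elliptic factor, of the first and of the second abelian variety respectively, on which the point $z$ projects to zero.
\item[(iii)] The pull-back of $T_g-t_g\lambda_{g-1}$ to $\cA_1\times\cA'_{g-1}$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
A principally polarized abelian variety is a product of indecomposable factors in a unique way, so any two splittings have a common refinement.
The same holds at a boundary point $(B,z)$, where a splitting is a decomposition $B=B_1\times B_2$ with $z\in B_2$, the torus being attached to $B_2$.
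In a symplectic basis adapted to the common refinement, the two corresponding branches are defined by the vanishing of off-diagonal blocks of the period matrix.
They are coordinate subspaces.
Hence all the fiber products below are smooth, and the excess intersection formula applies.

The fiber product of $p_{1,g-1}$ with $\cA_h\times\cA'_r$ is the disjoint union of the sources of $u$ and $u'$.
On the first one, the excess bundle is the quotient of $L^\vee\otimes(\EE_{h-1}\oplus\EE_r)^\vee$ by $L^\vee\otimes\EE_{h-1}^\vee$, that is $L^\vee\otimes\EE_r^\vee$.
On the second one, it is $L^\vee\otimes\EE_h^\vee$.
So the pull-back of $(p_{1,g-1})_*1$ is \eqref{excess}, and this also holds for $h=1$.
The fiber product of $\jmath$ with $\cA_h\times\cA'_r$ is transverse and equals $\cA_h\times\cX_{r-1}$.
Thus $\jmath_*(\theta^{g-2})$ pulls back to $(\mathrm{id}\times\jmath)_*(\theta^{g-2})$.
For $h\geq2$, we have $g-2\geq r$ and this class vanishes by \eqref{zero}.
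This proves (i).

For $h=1$ and $r=g-1$, the class $c_1(\EE_1)$ is zero on $\cA_1$.
The first term of \eqref{excess} is then $(-1)^r\lambda_r$.
The second one is $-(p_{1,r-1})_*c_1(L)=-\frac1{24}\jmath_*[0]$, because $24\,c_1(L)=\jmath_*1$ on $\cA'_1$.
By \eqref{zero}, the boundary term of $T_g$ gives $\frac1{4r}\jmath_*[0]$.
By Theorem \ref{EGthm}, the sum of the three terms is
\begin{equation*}
(-1)^r\lambda_r\Bigl(1-\frac{4r}{B_{2r}}\Bigl(\frac1{4r}-\frac1{24}\Bigr)\Bigr)=(-1)^r\Bigl(1+\frac{r-6}{6B_{2r}}\Bigr)\lambda_r=t_g\,\lambda_r.
\end{equation*}
The class $\lambda_{g-1}$ of $\cA'_g$ pulls back to $\lambda_r$, so (iii) follows.

The fiber product of $p_{1,g-1}$ with $\jmath$ is transverse and has two parts, as the one-dimensional factor is either the torus or an elliptic curve.
The first part is the zero section.
The second one is
\begin{equation*}
\rho\colon\cA_1\times\cX_{g-2}\longrightarrow\cX_{g-1},\qquad\bigl(E',(B,z)\bigr)\longmapsto\bigl(E'\times B,(0,z)\bigr).
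\end{equation*}
By \eqref{self} and \eqref{zero}, the boundary term of $T_g$ pulls back to $-[0]$.
Hence $\jmath^*T_g=\rho_*1$.
The normal bundle of $\rho$ is an extension of $L^\vee\otimes\EE_{g-2}^\vee$ by $L^\vee$.
On both parts of the fiber product of $\rho$ with $\cX_h\times\cX_r$, the line $L^\vee$ is still a normal direction.
So the excess bundles are the same as in (i), which proves (ii).
\end{proof}

\subsection{The obstruction class}
We prove Theorem \ref{obstruction}.
Let $\Gamma$ be a stable graph of genus $g$ without legs, and let $v$ be a vertex of genus $h$, with $1\leq h\leq g-1$.
We put $b:=h^1(\Gamma)$ and $\EE':=\bigoplus_{w\neq v}\EE_w$, a bundle of rank $r=g-h-b$.
We write
\begin{equation*}
\mu_i:=c_i(\EE_v),\qquad\nu_i:=c_i(\EE'),\qquad Q:=\mu_h\cdot\xi_\Gamma^*\lambda_{g-2}.
\end{equation*}
By the projection formula, the first assertion follows from the equality
\begin{equation}\label{goal}
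Q\cdot\xi_\Gamma^*\bigl(\overline{T}_g-t_g\lambda_{g-1}\bigr)=0\quad\text{in }A^*(\Mb_\Gamma).
\end{equation}

\medskip\noindent
\emph{Step 1: reduction to an open set.}
Since $\mu_h^2=0$, we have
\begin{equation*}
Q=\begin{cases}
\mu_h(\mu_{h-2}\,\nu_r+\mu_{h-1}\,\nu_{r-1})&\text{if }b=0,\\
\mu_h\,\mu_{h-1}\,\nu_r&\text{if }b=1,\\
0&\text{if }b\geq2.
\end{cases}
\end{equation*}
So we assume $b\leq1$.
Note that $r\geq1$ when $b=0$.

Let $U\subset\Mb_\Gamma$ be the open set where the curve at $v$ is of compact type and the glued curve has torus rank at most one.
Its complement is covered by closed boundary strata.
On each of them, either $\EE_v$ has a trivial quotient of rank one, or $\EE'$ has a trivial quotient of rank $2-b$.
In both cases, $Q$ pulls back to zero.
Therefore $Q$ annihilates every Chow class which vanishes on $U$.

On $U$, the Torelli map factors through $\cA_h\times\cA'_r$ if $b=0$.
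If $b=1$, we orient the cycle of $\Gamma$, and it factors through $\cX_h\times\cX_r$.
In particular, Lemma \ref{pullback}(iii) proves \eqref{goal} for $b=0$ and $h=1$.
From now on, we assume that $b=1$, or that $b=0$ and $h\geq2$.
We show that $Q$ annihilates the two terms of \eqref{goal} separately.

\medskip\noindent
\emph{Step 2: the term $\lambda_{g-1}$.}
If $b=1$, then $\xi_\Gamma^*\lambda_{g-1}=\mu_h\nu_r$ and its product with $Q$ is zero.
If $b=0$, then $\xi_\Gamma^*\lambda_{g-1}=\mu_{h-1}\nu_r+\mu_h\nu_{r-1}$.
Its product with $Q$ is $\mu_h\mu_{h-1}^2\nu_r\nu_{r-1}$, which vanishes by \eqref{mumford} because $h\geq2$.

\medskip\noindent
\emph{Step 3: the term $\overline{T}_g$.}
We pull back formula \eqref{excess} to $U$, using the refined Gysin maps of $u$ and $u'$.
The result is a linear combination of push-forwards from irreducible cycles $W$, finite over $U$, each multiplied by one of the two Chern classes in \eqref{excess}.

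Let $\Gamma'$ be the dual graph of the curve at the generic point of $W$.
It is a degeneration of $\Gamma$.
Jacobians of smooth curves are indecomposable, so the one-dimensional factor along $W$ is either the Jacobian at a vertex of genus one of $\Gamma'$, or the torus.
Up to a finite cover, $W$ is the part over $U$ of a proper variety $\overline{W}$ mapping to $\Mb_{\Gamma'}$.
The class $c_1(L)$ extends to a class $x$ on $\overline{W}$: it is the class $\lambda_1$ of that vertex in the first case, and zero in the second case.
In both cases $x^2=0$.
Moreover, the bundle $\EE_v$ or $\EE'$ which contains $L$ has total Chern class $(1+x)\,c(F)$ on $\overline{W}$, where $F$ has rank one less and satisfies Mumford's relation.
By Step 1, it is enough to show that the product of $Q$ with the relevant Chern class vanishes on $\overline{W}$.

Suppose that $L$ lies in $\EE_v$.
The Chern class is $\pm(\nu_r+x\nu_{r-1})$.
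As $\mu_h=x\,c_{h-1}(F)$, we have $xQ=0$, and the product is $\pm Q\nu_r$.
For $b=0$ it equals $\pm\mu_h\mu_{h-1}\nu_r\nu_{r-1}$, and for $b=1$ it equals $\pm\mu_h\mu_{h-1}\nu_r^2$.
If $h\geq2$, both vanish, since $\mu_h\mu_{h-1}=x\,c_{h-1}(F)^2=0$.
If $h=1$, then $b=1$ and $r=g-2\geq1$, so that $\nu_r^2=0$.

Suppose that $L$ lies in $\EE'$.
The Chern class is $\pm(\mu_h+x\mu_{h-1})$, and the product is $\pm Q\,x\,\mu_{h-1}$.
As $\nu_r=x\,c_{r-1}(F)$, we have $x\nu_r=0$.
So the product vanishes for $b=1$.
For $b=0$, it equals $\pm\mu_h\mu_{h-1}^2\,x\,\nu_{r-1}$, which vanishes because $h\geq2$.
This completes the proof of \eqref{goal}.

\medskip\noindent
\emph{Step 4: the pairing with $\lambda_g$.}
The class $\lambda_g$ annihilates the cycles supported away from compact type, so the boundary term of $T_g$ does not contribute.
Theorem \ref{COPthm}, applied to the class $\lambda_{g-2}$, gives
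\begin{equation*}
\int_{\Mb_g}\lambda_gN_g=\Bigl(\frac{(-1)^{g-1}g}{6B_{2g}}-t_g\Bigr)\int_{\Mb_g}\lambda_g\lambda_{g-1}\lambda_{g-2},
\end{equation*}
which is \eqref{number}.
The last integral is non-zero: by \cite{FP}, it equals
\begin{equation*}
\frac1{2\,(2g-2)!}\cdot\frac{|B_{2g-2}|}{2g-2}\cdot\frac{|B_{2g}|}{2g}.
\end{equation*}
It remains to study
\begin{equation*}
e_g:=\frac g{B_{2g}}-\frac{g-7}{B_{2g-2}}-6.
\end{equation*}
We find $e_6=-\frac{57024}{3455}$.
For $g=8$, the three terms of $e_g$ are negative.
Furthermore, we have $|B_{16}|>7$, and Euler's formula for $\zeta(2k)$ gives $|B_{2k+2}|>2|B_{2k}|$ for $k\geq8$.
Hence $|B_{2k}|>k/2$ for $k\geq8$, and $e_g<2+2-6<0$ for all $g\geq9$.
\qed

\subsection{A universal cohomological field theory}
We now turn the class $N_g$ into a CohFT.

\begin{pro}\label{universal}
Let $g=6$ or $g\geq8$.
There is a CohFT $\Omega$ over a finite-dimensional supercommutative $\QQ$-algebra such that $\lambda_h\Omega_{h,n}=0$ for $1\leq h<g$ and all $n$, whereas $\int_{\Mb_g}\lambda_g\Omega_{g,0}\neq0$.
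\end{pro}

\begin{proof}
We first construct a theory without unit.
Let $V_0=\QQ^m$ with its standard quadratic form, where $m\geq3g-3$ is even.
Let $S$ be the free supercommutative algebra on the linear coordinates of the superspaces
\begin{equation*}
\mathrm{Hom}_{S_n}\bigl(V_0^{\otimes n},H^*(\Mb_{h,n})\bigr),\qquad2h-2+n>0.
\end{equation*}
We give weight $2h-2+n$ to the coordinates of index $(h,n)$.
Each weight space of $S$ is finite-dimensional, the orthogonal group $\mathrm{O}(m)$ acts on it, and we have universal maps $\Omega_{h,n}$ with coefficients in $S$.
Let $I\subset S$ be the ideal generated by the coefficients of the gluing axiom for graphs with one edge, and by the coefficients of $\lambda_h\Omega_{h,n}$ for $1\leq h<g$.
It is homogeneous and $\mathrm{O}(m)$-stable.
We let $R$ be the quotient of $S/I$ by the elements of weight greater than $2g-2$.
Over $R$, the maps $\Omega_{h,n}$ satisfy the gluing axiom and the required vanishing.
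We must check that $\int\lambda_g\Omega_{g,0}$, which has weight $2g-2$, does not lie in $I$.

Let $\Gamma$ be a stable graph without legs, possibly disconnected, whose vertices have total weight $2g-2$.
It has at most $3g-3$ edges.
For $\alpha\in H^*(\Mb_\Gamma)$, let $\langle\Gamma,\alpha\rangle\in S$ be the integral of $\alpha$ against the contraction of $\bigotimes_v\Omega_{g(v),n(v)}$ along the edges.
By the fundamental theorems of invariant theory \cite{Wey}, odd tensor powers of $V_0$ have no invariants, and the perfect matchings give a basis of the invariants in $V_0^{\otimes2e}$ for $e\leq m$.
So the elements $\langle\Gamma,\alpha\rangle$ identify the invariant part of $S$ of weight $2g-2$ with
\begin{equation*}
\bigoplus_\Gamma H^*(\Mb_\Gamma)_{\Aut\Gamma}.
\end{equation*}
We define a linear form $\phi$ on this space by
\begin{equation*}
\phi\langle\Gamma,\alpha\rangle:=\int_{\Mb_g}N_g\cdot\xi_{\Gamma*}\alpha
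\end{equation*}
if $\Gamma$ is connected, and by zero otherwise.

Since $\mathrm{O}(m)$ is reductive, the invariants in $I$ are spanned by the complete contractions in which one vertex carries one of the defining relations.
They are of two kinds.
The first kind is $\langle\Gamma,\xi_*\alpha\rangle-\langle\Gamma',\alpha\rangle$, where $\Gamma$ is obtained from $\Gamma'$ by contracting an edge and $\xi\colon\Mb_{\Gamma'}\to\Mb_\Gamma$ is the gluing map.
It is killed by $\phi$, as $\xi_{\Gamma'}=\xi_\Gamma\circ\xi$.
The second kind is $\langle\Gamma,c_{g(v)}(\EE_v)\,\alpha\rangle$ with $1\leq g(v)<g$.
It is killed by $\phi$ by Theorem \ref{obstruction}.
On the other hand, $\phi\bigl(\int\lambda_g\Omega_{g,0}\bigr)=\int\lambda_gN_g$ is non-zero.
This proves the claim.

We now adjoin a unit, in the spirit of Pandharipande and Zvonkine \cite{PZ}.
Let $V_1$ be the orthogonal sum of $V_0$ and of a purely odd symplectic space of dimension $m+2$, on which we extend the maps $\Omega_{h,n}$ by zero.
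Let $V$ be the orthogonal sum of $V_1$ and of an even hyperbolic plane with isotropic basis $\one,\one^*$, where $\eta(\one,\one^*)=1$.
The superdimension of $V$ is zero.
On $V\otimes R$, we define the classes as follows.
\begin{itemize}
\item With $k$ inputs in $V_1$, all the others equal to $\one$, and $2h-2+k>0$, we take the pull-back of $\Omega_{h,k}$.
\item In genus zero, we set $\Omega_{0,n}(a,a',\one,\dotsc,\one)=\eta(a,a')$ for $a,a'\in V_1$, and $\Omega_{0,n}(\one^*,\one,\dotsc,\one)=1$.
\item For all the other inputs taken from $V_1\cup\{\one,\one^*\}$, we take zero.
\end{itemize}
The unit axiom holds by construction.
At a separating node, the new terms $\one\otimes\one^*+\one^*\otimes\one$ of $\eta^{-1}$ contribute only if one side is rational and carries only units.
This is what is needed when forgetting the units contracts that side.
If one side is rational and carries a single input from $V_1$ besides units, the second rule transfers this input to the other side, again as needed.
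In the remaining cases, the axiom is pulled back from the theory without unit, or both sides are zero.
At a non-separating node, the new terms contribute only in genus one with all inputs equal to $\one$.
There the axiom says that the superdimension of $V$ is zero.
Finally, the Hodge classes of positive genus are zero or are pulled back from the theory without unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{hierarchy}]
If (a) holds, then Theorem \ref{modular} gives $\lambda_g\in\fJ^1_{g,n}$ for all $n$.
By Lemma \ref{support}, statement (b) means $\lambda_g\in\fJ^1_{g,0}$.
Hence (a) implies (b), and (b) implies (c).
By Lemma \ref{annihilate}, (c) implies (d).
By Proposition \ref{universal}, (d) implies (a).

Under the assumption of the corollary, the Hodge classes of genus one vanish by Lemma \ref{genusone}.
Those of genus $2,3,4,5,7$ then vanish by Lemma \ref{annihilate}, since $\lambda_g\in\fJ^1_{g,n}$.
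The coefficient of $\epsilon^{2g}$ in a Hamiltonian of the double ramification hierarchy is built from integrals of Hodge classes of genus $g$ \cite{Bur}, so it vanishes as well.
\end{proof}

\subsection{Some remarks}
The proofs of Theorems \ref{modular} and \ref{obstruction} are independent, and modular forms play no role in the second one.
Together, they force $e_g=0$ for $g=3,4,5,7$.
This amounts to the identities
\begin{equation*}
\frac3{B_6}+\frac4{B_4}=\frac4{B_8}+\frac3{B_6}=\frac5{B_{10}}+\frac2{B_8}=\frac7{B_{14}}=6,
\end{equation*}
which do hold and give a check on the constants used above.

By Theorem \ref{EGthm}, the class $\lambda_g$ is proportional on $\cM'_g$ to the pull-back of $(p_{1,g-1})_*c_1(L)$, which is supported on $\mathcal{Z}_E$.
Thus statement (b) holds in every genus once the curves of torus rank at least two are removed.
The obstruction of Theorem \ref{obstruction} only appears when these curves are put back.

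Finally, Theorem \ref{modular} shows that $\lambda_g$ and the classes $P_{g,d}$ span a subspace of $H^{2g}(\Mb_{g,1})/\fJ^{g-1}_{g,1}$ whose dimension is at most that of the space of cusp forms of weight $2g$.
Theorem \ref{obstruction} shows that this subspace is non-zero whenever cusp forms exist.
The two dimensions therefore agree for $g\leq11$ and for $g=13$.
We expect them to agree in every genus, but we have not proved it.

\begin{thebibliography}{99}

\bibitem{BSS} X.~Blot, S.~Shadrin, and I.~J.~Singh, \emph{Faber's socle intersection numbers via Gromov--Witten theory of elliptic curve}, arXiv:2502.02297.

\bibitem{Bur} A.~Buryak, \emph{Double ramification cycles and integrable hierarchies}, Comm. Math. Phys. \textbf{336} (2015).

\bibitem{COP} S.~Canning, D.~Oprea, and R.~Pandharipande, \emph{Tautological and non-tautological cycles on the moduli space of abelian varieties}, arXiv:2408.08718.

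\bibitem{Del2} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem{Del3} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem{DM} C.~Deninger and J.~Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. \textbf{422} (1991).

\bibitem{EvdG} T.~Ekedahl and G.~van der Geer, \emph{Cycles representing the top Chern class of the Hodge bundle on the moduli space of abelian varieties}, Duke Math. J. \textbf{129} (2005).

\bibitem{FP} C.~Faber and R.~Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. \textbf{139} (2000).

\bibitem{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{FJR} H.~Fan, T.~Jarvis, and Y.~Ruan, \emph{The Witten equation, mirror symmetry, and quantum singularity theory}, Ann. of Math. \textbf{178} (2013).

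\bibitem{GGI} L.~Garc\'ia, F.~Greer, and A.~Iribar L\'opez, \emph{Symplectic Noether--Lefschetz modularity}, arXiv:2611.37860.

\bibitem{GZ} S.~Grushevsky and D.~Zakharov, \emph{The zero section of the universal semiabelian variety and the double ramification cycle}, Duke Math. J. \textbf{163} (2014).

\bibitem{Gue} J.~Gu\'er\'e, \emph{Hodge integrals in FJRW theory}, Michigan Math. J. \textbf{66} (2017).

\bibitem{IL} A.~Iribar L\'opez, \emph{Noether--Lefschetz cycles on the moduli space of abelian varieties}, arXiv:2411.09910.

\bibitem{JPPZ} F.~Janda, R.~Pandharipande, A.~Pixton, and D.~Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES \textbf{125} (2017).

\bibitem{MPS} S.~Molcho, R.~Pandharipande, and J.~Schmitt, \emph{The Hodge bundle, the universal $0$-section, and the log Chow ring of the moduli space of curves}, Compos. Math. \textbf{159} (2023).

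\bibitem{Mum} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and geometry II, Progr. Math. \textbf{36}, Birkh\"auser, 1983.

\bibitem{Mum2} D.~Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, in Lecture Notes in Math. \textbf{997}, Springer, 1983.

\bibitem{Nam} Y.~Namikawa, \emph{A new compactification of the Siegel space and degeneration of abelian varieties I, II}, Math. Ann. \textbf{221} (1976).

\bibitem{OP} G.~Oberdieck and A.~Pixton, \emph{Holomorphic anomaly equations and the Igusa cusp form conjecture}, Invent. Math. \textbf{213} (2018).

\bibitem{PZ} R.~Pandharipande and D.~Zvonkine, \emph{Cohomological field theories with non-tautological classes}, Ark. Mat. \textbf{57} (2019).

\bibitem{Pet} D.~Petersen, \emph{The structure of the tautological ring in genus one}, Duke Math. J. \textbf{163} (2014).

\bibitem{Sie} C.~L.~Siegel, \emph{Berechnung von Zetafunktionen an ganzzahligen Stellen}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1969).

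\bibitem{Tel} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012).

\bibitem{Wey} H.~Weyl, \emph{The classical groups}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
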